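\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\GNP}{\mathrm{GNP}}
\newcommand{\dg}[1]{\langle #1\rangle}

\title[First vertices and closed walks]{First vertices of generic Newton polygons from an Euler product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
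We give a short proof of Blache's theorem on the first vertex of the generic Newton polygon of a family of exponential sums, and on its Hasse polynomial. We express the $L$-function through a product over the closed walks of a directed graph, and reduce this product one factor at a time. No $p$-adic operator is used and no minor is estimated.
\end{abstract}

\subjclass[2020]{11T23, 11G20}
\keywords{Exponential sums, Newton polygons, Hasse polynomials, closed walks}

\maketitle

\section{Introduction}

It is not known which Newton polygons of abelian varieties in characteristic $p$ come from jacobians. The Artin--Schreier curves $y^p-y=f(x)$, with $f$ a polynomial, are a natural testing ground, because they have $p$-rank zero. In characteristic $2$, van der Geer and van der Vlugt \cite{vv} used them to build supersingular curves of every genus, while Scholten and Zhu \cite{sz} found infinitely many genera in which none of them is supersingular. Blache obtained such genera in odd characteristic from a general theorem on first vertices \cite[Theorem 4.1]{first}. The purpose of this note is to give a short proof of that theorem.

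\medskip

We first fix the notation. Let $D$ be a finite set of positive integers whose largest element $d_0>1$ is prime to $p$. For a field $k$ with $q=p^m$ elements, $k[x]_D$ is the set of polynomials $f=\sum_{d\in D}\alpha_dx^d$ over $k$ with $\alpha_{d_0}\neq0$. Given a nontrivial additive character $\psi$ of $k$, put
$$S_r(f):=\sum_{x\in\F_{q^r}}\psi\bigl(\Tr_{\F_{q^r}/k}f(x)\bigr),\qquad
L(f;T):=\exp\Bigl(\sum_{r\geq1}S_r(f)\frac{T^r}{r}\Bigr).$$
By Weil \cite{we}, $L(f;T)$ is a polynomial of degree $d_0-1$. Its $q$-adic Newton polygon is written $\NP_q(f)$, and the \emph{first vertex} is the right end of the segment of least slope.

The polynomials $f$ are the points of the open set $\cA_D=\{\alpha_{d_0}\neq0\}$ of an affine space. Grothendieck's specialization theorem \cite[\S2.3]{ka} shows that $\NP_q(f)$ takes a constant value $\GNP(D,p)$ on a dense open subset of $\cA_D$. To $D$ and $p$, Blache attaches a rational number $\delta$, an integer $N$ and a polynomial $\cH^1_{D,p}$, all defined combinatorially. His theorem, which is Theorem \ref{main} below, decides when $\GNP(D,p)$ has first vertex $(N,N\delta)$. It also says that $\cH^1_{D,p}$ is then the \emph{Hasse polynomial}: it is nonzero at exactly those $f$ for which $\NP_q(f)$ has this first vertex. An exponent in the printed definition of $\cH^1_{D,p}$ has to be corrected for this to be true; see Remark \ref{reading}.

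\medskip

We know of two earlier proofs. The one in \cite{first} lets Dwork's operator act on overconvergent functions, establishes a Stickelberger type congruence for the coefficients of a splitting function, locates the principal minors of least valuation, and then descends from the $q$-th power Frobenius to the $p$-th power one. The theorem also follows from Blache's later congruence for the $L$-function along its first slope \cite[Theorem 1]{cong}, which holds in any number of variables. This is again proved by analysing the coefficients of Fredholm determinants. Moore and Zhu \cite{mz} use Dwork's operator too, in their study of the case where a single exponent has the largest digit sum.

\medskip

The leading term of one sum $S_r(f)$ is classical (see \cite{mm}). The difficulty is that congruences for the $S_r(f)$ do not pass to $L(f;T)$, because of the denominators in the exponential. We remove these denominators before reducing. The terms of $S_r(f)$ are indexed by closed walks in a graph, and grouping each walk with its rotations turns the exponential into an Euler product. After a rescaling of $T$ every factor is integral, and it reduces to $1$ unless the walk stays in a certain finite subgraph. The remaining factors multiply to an $N\times N$ determinant. This gives the one variable case of the congruence of \cite{cong}, for all $q$ at once, and the theorem is read off from its top coefficient. Besides the two results quoted above to define the polygons, we use only the integrality of the Artin--Hasse series.

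The ingredients are not new. Section \ref{sums} is the first step of Dwork's trace formula \cite{dw}. The modular equations come from \cite{mm}. The relation between the digits and the support of a solution, and the cutting of a solution into irreducible ones, are in \cite{dens}; the matrix $M$ and the gluing of minimal solutions are in \cite{cong}. Weighted graphs have been used for digit sum inequalities in \cite{hx,kl}. The critical graph, with the fact that all its cycles are critical, belongs to min-plus algebra \cite{bcoq}, and its role for leading terms of eigenvalues is studied in \cite{abg}. The product formula for a determinant over primitive closed walks is classical \cite{bl}. Our contribution is the way these ideas are combined, and we prove everything that we take from these papers.

\medskip

In Section \ref{sums} we expand the character sums. Section \ref{tools} translates Blache's definitions into the language of walks. The theorem is proved in Section \ref{vertex}, and Section \ref{appl} contains two examples.

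\section{Character sums}
\label{sums}

Let $\cO$ be the ring of integers of $\C_p$ and $\fm$ its maximal ideal, so that $\cO/\fm=\overline{\F}_p$. Fix a primitive $p$-th root of unity $\zeta$. Until the proof of Theorem \ref{main} we take $\psi=\zeta^{\Tr_{k/\F_p}}$. We fix $f=\sum\alpha_dx^d\in k[x]_D$, and write $a=(a_d)$ for the Teichm\"uller lift of $\alpha=(\alpha_d)$.

The Artin--Hasse series
$$\AH(X):=\exp\Bigl(\sum_{i\geq0}\frac{X^{p^i}}{p^i}\Bigr)=\sum_{u\geq0}e_uX^u$$
has its coefficients in $\Z_p$ \cite[Chapter IV, \S2]{ko}, and $e_u=1/u!$ for $u<p$. The series $\AH(X)-1=X+\cdots$ has a compositional inverse over $\Z_p$, so there is a $\gamma$ with $\AH(\gamma)=\zeta$ and $v_p(\gamma)=v_p(\zeta-1)=\frac1{p-1}$.

Let $z$ be the Teichm\"uller lift of $x\in\F_{p^n}$. Then $\tau:=z+z^p+\dots+z^{p^{n-1}}$ lies in $\Z_p$ and lifts the trace of $x$. Taking logarithms gives $\AH(X)^\tau=\prod_{h=0}^{n-1}\AH(Xz^{p^h})$, and at $X=\gamma$ we obtain
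\begin{equation}
\label{split}
\zeta^{\Tr_{\F_{p^n}/\F_p}(x)}=\prod_{h=0}^{n-1}\AH(\gamma z^{p^h}).
\end{equation}

\begin{definition}
For $w=(w_d)\in\N^D$, where $0\in\N$, put $|w|:=\sum w_d$, $\dg{w}:=\sum dw_d$, $w!:=\prod w_d!$ and $a^w:=\prod a_d^{w_d}$. A {\rm word} of length $n$ is a sequence $W=(w_0,\dots,w_{n-1})$ of elements of $\N^D$. We put
$$|W|:=\sum_h|w_h|,\qquad U(W):=\sum_hp^{n-1-h}w_h,\qquad e(W):=\prod_{h,d}e_{w_{h,d}}.$$
The word is {\rm closed} if $\dg{U(W)}$ is a positive multiple of $p^n-1$.
\end{definition}

\begin{lemma}
\label{expand}
With $W$ running over the closed words of length $mr$, we have
$$S_r(f)=q^r+(q^r-1)\sum_W\gamma^{|W|}e(W)a^{U(W)}.$$
\end{lemma}

\begin{proof}
Let $n=mr$, and apply (\ref{split}) to each monomial of $f$. The term of $S_r(f)$ indexed by $x$ becomes
$$\prod_{h=0}^{n-1}\prod_{d\in D}\AH\bigl(\gamma(a_dz^d)^{p^{n-1-h}}\bigr)=\sum_W\gamma^{|W|}e(W)a^{U(W)}z^{\dg{U(W)}},$$
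a sum over all words of length $n$. It converges, since only finitely many of them have a given $|W|$. Now sum over $z$: the sum $\sum_zz^j$ is $q^r$ if $j=0$, is $q^r-1$ if $j$ is a positive multiple of $q^r-1$, and vanishes otherwise.
\end{proof}

\section{Some combinatorial tools}
\label{tools}

\subsection{Closed walks}

Let $\Gamma$ be the directed graph whose vertices are the positive integers, with one edge from $i$ to $j$, labelled $w$, for each $w\in\N^D$ such that
$$\dg{w}=pi-j.$$
A \emph{closed walk} $i_0\to i_1\to\dots\to i_n=i_0$ is a sequence of $n\geq1$ consecutive edges; its starting point is part of the data. It is a \emph{cycle} if $i_0,\dots,i_{n-1}$ are distinct. Cutting repeatedly at a vertex visited twice splits the edges of any closed walk into cycles.

\begin{lemma}
\label{walks}
Reading the labels is a bijection from closed walks to closed words. The walk with word $W$, of length $n$, starts at $\dg{U(W)}/(p^n-1)$.
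\end{lemma}

\begin{proof}
Along a closed walk, the relations $\dg{w_h}=pi_h-i_{h+1}$ telescope to $\dg{U(W)}=(p^n-1)i_0$. So $W$ is closed, and it determines $i_0$ and then the walk.

Conversely, suppose that $\dg{U(W)}=(p^n-1)i_0$ for an integer $i_0\geq1$. The rotated word $W'=(w_1,\dots,w_{n-1},w_0)$ has $U(W')=pU(W)-(p^n-1)w_0$. Hence $\dg{U(W')}=(p^n-1)i_1$ with $i_1=pi_0-\dg{w_0}$, and $i_1>0$ because $W'$ is not the zero word. So $w_0$ labels an edge $i_0\to i_1$, and $W'$ is closed. After $n$ rotations we are back at $i_0$.
\end{proof}

From now on we identify closed walks with closed words.

\subsection{Modular equations}

Let $s_p(u)$ be the sum of the base $p$ digits of an integer $u\geq 0$, and $u!!$ the product of their factorials. The following definitions are those of \cite{first}.

\begin{definition}
\label{defs}
A {\rm solution} of length $n\geq 1$ is a $U=(u_d)\in\{0,\dots,p^n-1\}^D$ such that $\dg{U}$ is a positive multiple of $p^n-1$.
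\begin{itemize}
\item[i/] The {\rm shift} of $U$ is obtained by writing each $u_d$ with $n$ digits and moving the leading digit to the units place. If $U^{(h)}$ is the $h$-th shift, we put $\varphi_U(h):=\dg{U^{(h)}}/(p^n-1)$ for $0\leq h<n$. The image $\Phi(U)$ of $\varphi_U$ is the {\rm support} of $U$, and $U$ is {\rm irreducible} if $\varphi_U$ is injective.
\item[ii/] The {\rm density} of $U$ is $\frac{1}{n(p-1)}\sum_ds_p(u_d)$. The least density of a solution is written $\delta=\delta_{D,p}$, and the solutions which attain it are {\rm minimal}.
\item[iii/] The minimal irreducible solutions of all lengths form a set $MI_{D,p}$, and $MI^*_{D,p}$ is its set of orbits under the shift. The union of their supports is $\Sigma=\Sigma_{D,p}$, and $N=N_{D,p}:=\#\Sigma$.
\end{itemize}
\end{definition}

Call a word \emph{reduced} if all its entries $w_{h,d}$ are less than $p$.

\begin{lemma}
\label{dict}
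We have the following.
\begin{itemize}
\item[i/] The map $W\mapsto U(W)$ is a bijection from reduced closed walks of length $n$ to solutions of length $n$. Rotation corresponds to the shift, the $h$-th vertex is $\varphi_{U(W)}(h)$, and the density is $\frac{|W|}{n(p-1)}$. In particular, reduced cycles correspond to irreducible solutions.
\item[ii/] The least density $\delta$ exists, $\delta<1$, and $MI_{D,p}$ is finite and nonempty.
\end{itemize}
\end{lemma}

\begin{proof}
A reduced word $W$ is the list of the digits of $U(W)$, so i/ follows from Lemma \ref{walks}.

Choose $n$ such that $d_0$ divides $p^n-1$. The solution whose only nonzero coordinate is $u_{d_0}=(p^n-1)/d_0<p^n-1$ has density less than $1$. There are finitely many reduced cycles, since $\varphi_U\leq\sum_Dd$. The density of a reduced closed walk is a weighted mean of the densities of the cycles into which it splits, and ii/ follows.
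\end{proof}

\subsection{The critical graph}

Put $\lambda:=(p-1)\delta$, and define the \emph{excess} of a walk $W$ of length $n$ by $\varepsilon(W):=|W|-\lambda n$. It is a sum of contributions of the edges. The elements of $MI_{D,p}$ are the reduced cycles of excess zero, which we call \emph{minimal cycles}. Their union is a finite subgraph $\Gamma_0$ of $\Gamma$, the \emph{critical graph}. Its set of vertices is $\Sigma$.

\begin{lemma}
\label{critical}
Every closed walk $W$ in $\Gamma$ satisfies $\varepsilon(W)\geq0$, with equality if and only if all its edges are in $\Gamma_0$.
\end{lemma}

\begin{proof}
For reduced $W$ the inequality is the definition of $\delta$. If some entry $w_{h,d}$ is at least $p$, perform a carry: subtract $p$ from it and add $1$ to $w_{h-1,d}$, with indices modulo $n$. The word stays nonzero and $U(W)$ is unchanged modulo $p^n-1$, so the word stays closed, while $|W|$ drops by $p-1$. Finitely many carries lead to a reduced word. Thus $\varepsilon(W)>0$ whenever $W$ is not reduced.

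Suppose that $\varepsilon(W)=0$, and split $W$ into cycles. Their excesses are nonnegative and add up to zero. So they are all minimal cycles, and $W$ lies in $\Gamma_0$.

Suppose that $W$ lies in $\Gamma_0$. Complete each edge $i_h\to i_{h+1}$ to a minimal cycle by a path $R_h$ from $i_{h+1}$ to $i_h$. Then $R=R_{n-1}\cdots R_1R_0$ is a closed walk or is empty, and $\varepsilon(W)+\varepsilon(R)=0$. Both terms are nonnegative, so $\varepsilon(W)=0$.
\end{proof}

\section{The first vertex}
\label{vertex}

Let $A=(A_d)_{d\in D}$ be a family of indeterminates.

\begin{definition}
\label{hasse}
We put
$$\cH^1_{D,p}(A):=\sum_{\cU}(-1)^{N-\#\cU}\prod_{U\in\cU}\prod_{d\in D}\frac{A_d^{s_p(u_d)}}{u_d!!}\ \in\Z_p[A],$$
where $\cU$ runs over the subsets of $MI^*_{D,p}$ such that $\Sigma=\coprod_{U\in\cU}\Phi(U)$. Its reduction modulo $p$ is written $\overline{\cH}$. The matrix $M(A)$, indexed by $\Sigma\times\Sigma$, has as its $(i,j)$ entry the sum of the $A^w/w!$ over the labels $w$ of the edges from $i$ to $j$ in $\Gamma_0$.
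\end{definition}

\begin{lemma}
\label{det}
We have $\det M(A)=\cH^1_{D,p}(A)$, and this polynomial is homogeneous.
\end{lemma}

\begin{proof}
A term of the expanded determinant is given by a permutation $\sigma$ of $\Sigma$ and an edge $i\to\sigma(i)$ of $\Gamma_0$ for each $i$. This is a set $\cU$ of vertex-disjoint cycles of $\Gamma_0$, taken up to rotation, which cover $\Sigma$. The sign of $\sigma$ is $(-1)^{N-\#\cU}$. By Lemma \ref{critical}, the cycles of $\Gamma_0$ up to rotation are exactly the elements of $MI^*_{D,p}$. The labels along the cycle $U$ are the digits of $U$, so this cycle contributes $\prod_dA_d^{s_p(u_d)}/u_d!!$. Since the cycles have excess zero, every term has degree $\lambda N$.
\end{proof}

Write $\lambda=b/c$ in lowest terms and choose $\eta\in\C_p$ with $\eta^c=\gamma^b$, so that $\eta^n=\gamma^{\lambda n}$ whenever $\lambda n$ is an integer. Put $\rho:=\eta^m$; its $q$-adic valuation is $\delta$. The next statement is the one variable case of \cite[Theorem 1]{cong}.

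\begin{proposition}
\label{cong}
Let $B:=M(a^{p^{m-1}})\cdots M(a^p)M(a)$, where $a^{p^h}:=(a_d^{p^h})_d$. Then $L(f;T/\rho)$ has its coefficients in $\cO$, and
$$L(f;T/\rho)\equiv\det(I-TB)\mod\fm.$$
\end{proposition}

\begin{proof}
For a walk $W$ of length $mr$, put $\mu(W):=\rho^{-r}\gamma^{|W|}e(W)a^{U(W)}$. If $W$ is closed, Lemma \ref{critical} gives
\begin{equation}
\label{mu}
\mu(W)=e(W)a^{U(W)}\ \text{ if $W$ lies in $\Gamma_0$},\qquad\mu(W)\in\fm\ \text{ otherwise}.
\end{equation}
For $G=\Gamma$ or $G=\Gamma_0$, let $t_r(G)$ be the sum of the $\mu(W)$ over the closed walks of length $mr$ in $G$, and let $Z_G(T):=\exp\bigl(-\sum_{r\geq1}t_r(G)T^r/r\bigr)$.

Lemma \ref{expand} says that $S_r(f)/\rho^r=(q/\rho)^r+(q^r-1)t_r(\Gamma)$. As $a^q=a$, we have $B^r=M(a^{p^{mr-1}})\cdots M(a^p)M(a)$, and expanding the trace of this product gives $\Tr(B^r)=t_r(\Gamma_0)$ by (\ref{mu}). Therefore
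\begin{equation}
\label{two}
L(f;T/\rho)=\frac{Z_\Gamma(T)}{(1-qT/\rho)\,Z_\Gamma(qT)},\qquad Z_{\Gamma_0}(T)=\det(I-TB).
\end{equation}

Now view a closed walk of length $mr$ as a sequence of $r$ blocks of $m$ edges. Again because $a^q=a$, the value of $\mu$ on the walk is the product of its values on the blocks. Call the walk \emph{primitive} if its sequence of blocks is not a repetition of a shorter one. Each closed walk of length $mr$ is a repetition of a unique primitive one. If $P$ is primitive with $s=s(P)$ blocks, the $s$ rotations of its sequence of blocks are distinct, and $\mu$ takes the same value on all of them. Letting $P$ run over the primitive closed walks of $G$ up to these rotations, we get $t_r(G)=\sum_{s(P)\mid r}s(P)\mu(P)^{r/s(P)}$, that is,
\begin{equation}
\label{euler}
Z_G(T)=\prod_P\bigl(1-\mu(P)T^{s(P)}\bigr).
\end{equation}
The product converges coefficient by coefficient, since $\mu(P)\to0$ for fixed $s(P)$.

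By (\ref{mu}), all the factors in (\ref{euler}) are in $\cO[T]$, and those for which $P$ does not lie in $\Gamma_0$ are congruent to $1$. Hence $Z_\Gamma\in1+T\cO[[T]]$ and $Z_\Gamma\equiv Z_{\Gamma_0}$ modulo $\fm$. Finally $q/\rho\in\fm$ because $\delta<1$, so the denominator in (\ref{two}) is in $1+T\fm[[T]]$. The result follows.
\end{proof}

\begin{theorem}[Blache]
\label{main}
Let {\rm (H)} be the condition that $\Sigma$ is a disjoint union of supports of elements of $MI_{D,p}$.
\begin{itemize}
\item[i/] The polygon $\GNP(D,p)$ has first vertex $(N,N\delta)$ exactly when {\rm (H)} is satisfied and $\overline{\cH}\neq0$.
\item[ii/] For every finite field $k$ of characteristic $p$ and every $f=\sum\alpha_dx^d$ in $k[x]_D$, the polygon $\NP_q(f)$ has first vertex $(N,N\delta)$ exactly when $\overline{\cH}(\alpha)\neq0$. Under the conditions of i/, $\cH^1_{D,p}$ is therefore the Hasse polynomial of this vertex.
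\end{itemize}
\end{theorem}

\begin{proof}
Write $L(f;T)=\prod(1-\omega_iT)$. By Proposition \ref{cong}, the $\omega_i/\rho$ are integral, and the number of units among them is the degree of $\det(I-TB)$ modulo $\fm$. In other words, all slopes of $\NP_q(f)$ are at least $\delta$, and this degree is the multiplicity of the slope $\delta$. The degree is at most $N$, and by Lemma \ref{det} the coefficient of $T^N$ reduces to
$$(-1)^N\,\overline{\cH}(\alpha)^{1+p+\dots+p^{m-1}}.$$
As $N\geq1$, this proves ii/ for our choice of $\psi$. Changing $\psi$ amounts to multiplying $f$ by an element of $k^\times$, which does not affect the vanishing of the homogeneous polynomial $\overline{\cH}$.

If $\overline{\cH}\neq0$, then (H) holds, since otherwise the sum in Definition \ref{hasse} would be empty. Moreover the nonempty open set $\{\overline{\cH}\neq0\}$ of $\cA_D$ meets the dense open set on which $\NP_q(f)=\GNP(D,p)$. By ii/, $\GNP(D,p)$ has first vertex $(N,N\delta)$. If $\overline{\cH}=0$, then by ii/ no $\NP_q(f)$ has this first vertex, so neither does $\GNP(D,p)$.
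\end{proof}

\begin{remark}
\label{reading}
Our statement differs from the printed one in two ways. First, since the Hasse polynomial is a function on $\cA_D$, its nonvanishing has to be understood modulo $p$, and we have made this explicit. Second, the monomial attached to $U$ is printed in \cite[Lemma 4.6 and Definition 4.2]{first} with the exponents $u_d$. The product over the digits in the proof of that lemma gives the exponents $s_p(u_d)$, which we have used. The vanishing locus is the same when the sum has a single term or when $N=1$, as in the applications made in \cite{first}. In general the theorem is false with the exponents $u_d$, as Section \ref{five} shows.
\end{remark}

\section{Applications}
\label{appl}

The graph $\Gamma$ is also convenient for computing $\delta$, $N$ and $\cH^1_{D,p}$. We give two examples; the proof above does not depend on them.

\subsection{Polynomials of degree $p^n-1$}

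Let $d_0=p^n-1>1$. An edge $i\to j$ with label $w$ satisfies
$$pi=j+\dg{w}\leq j+|w|(p^n-1)\leq jp^{n|w|}.$$
Equality holds throughout only for the edges with $w=0$, and for the edge $p^{n-1}\to1$ with $|w|=1$. Multiplying along a cycle $W$ of length $\ell$ gives $\ell\leq n|W|$, with equality only for the rotations of $1\to p\to\dots\to p^{n-1}\to1$. So $\delta=\frac1{n(p-1)}$, $N=n$ and $\cH^1_{D,p}=(-1)^{n-1}A_{d_0}$.

Hence $\NP_q(f)$ has first vertex $(n,\frac1{p-1})$ for every $f\in k[x]_D$, which is \cite[Theorem 5.1]{first}. As $L(f;T)$ divides the numerator of the zeta function of $y^p-y=f(x)$, this curve is not supersingular when $n(p-1)>2$.

\subsection{An example in characteristic five}
\label{five}

Let $p=5$ and $D=\{3,4,8,9\}$, and let $W$ be a cycle of length $\ell$ with $|W|\leq\ell$. Adding the inequalities $5i-j\leq9|w|$ along $W$ shows that its vertices have mean at most $9/4$. Being distinct, they lie in $\{1,2,3\}$. Between these vertices every edge has $|w|\geq1$, and an edge leaving $3$ has $|w|\geq2$. So $W$ avoids $3$ and all its edges have $|w|=1$. It follows that $\lambda=1$, and that the minimal cycles are, up to rotation, a loop at $1$, a loop at $2$, and one cycle $1\to2\to1$. Thus
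$$M(A)=\begin{pmatrix}A_4&A_3\\A_9&A_8\end{pmatrix},\qquad\cH^1_{D,5}=A_4A_8-A_3A_9,$$
and $\GNP(D,5)$ has first vertex $(2,\frac12)$.

The cycle $1\to2\to1$ is the solution $u_3=5$, $u_9=1$, so the exponents $u_d$ would give $A_4A_8-A_3^5A_9$ instead. This cannot be the Hasse polynomial. Indeed, let $f=x^3+x^4+x^8+x^9$ over $\F_{25}$. The polynomials $f(tx)$, for $t\in\F_{25}^\times$, all have the same $L$-function. On them $A_4A_8-A_3^5A_9$ takes the value $t^{12}-t^{24}$, which vanishes for $t=1$ but not for a generator $t$.

\begin{thebibliography}{99}

\bibitem{abg} M. Akian, R. Bapat, S. Gaubert, \emph{Min-plus methods in eigenvalue perturbation theory and generalised Lidskii--Vishik--Ljusternik theorem}, arXiv:math/0402090.

\bibitem{bcoq} F. Baccelli, G. Cohen, G. J. Olsder, J.-P. Quadrat, \emph{Synchronization and linearity}, Wiley, 1992.

\bibitem{dens} R. Blache, \emph{$p$-density, exponential sums and Artin--Schreier curves}, arXiv:0812.3382.

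\bibitem{first} R. Blache, \emph{First vertices for generic Newton polygons}, arXiv:0912.2051.

\bibitem{cong} R. Blache, \emph{Congruences for $L$-functions of additive exponential sums}, arXiv:1206.1387.

\bibitem{bl} R. Bowen, O. E. Lanford, \emph{Zeta functions of restrictions of the shift transformation}, Proc. Sympos. Pure Math. \textbf{14} (1970), 43--49.

\bibitem{dw} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem{vv} G. van der Geer, M. van der Vlugt, \emph{On the existence of supersingular curves of given genus}, J. Reine Angew. Math. \textbf{458} (1995), 53--61.

\bibitem{hx} H. Hollmann, Q. Xiang, \emph{A proof of the Welch and Niho conjectures on cross-correlations of binary $m$-sequences}, Finite Fields Appl. \textbf{7} (2001), 253--286.

\bibitem{kl} D. J. Katz, P. Langevin, \emph{Proof of a conjectured three-valued family of Weil sums of binomials}, arXiv:1409.2459.

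\bibitem{ka} N. M. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem{ko} N. Koblitz, \emph{$p$-adic numbers, $p$-adic analysis, and zeta-functions}, 2nd ed., Springer, 1984.

\bibitem{mz} R. Moore, H. J. Zhu, \emph{Construction of curves with a controlled first slope using $p$-symmetric numbers}, arXiv:2411.01832.

\bibitem{mm} O. Moreno, K. W. Shum, F. N. Castro, P. V. Kumar, \emph{Tight bounds for Chevalley--Warning--Ax--Katz type estimates, with improved applications}, Proc. London Math. Soc. \textbf{88} (2004), 545--564.

\bibitem{sz} J. Scholten, H. J. Zhu, \emph{Hyperelliptic curves in characteristic $2$}, Int. Math. Res. Not. (2002), no. 17, 905--917.

\bibitem{we} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
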